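# Classification and Spontaneous Breaking of the Discrete Symmetries of Chaotic Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaotic strings are rings of $J$ coupled Tchebyscheff maps of order $N$. Schäfer and Beck related several of the eight strings of a given order by sign changes, and tested their ergodicity numerically. We determine which strings can be transformed into each other by arbitrary continuous, time-dependent changes of coordinates. There are exactly four classes, unless $N$ is odd and $J$ is even, in which case there are two. We then prove that every string with $N\ge2$ and $J\geq 3$ is non-ergodic on a sequence of coupling intervals accumulating at zero. On these intervals exponentially many attractors coexist, and on long lattices most of the attractors constructed break all rotation, reflection and sign symmetries. We compute their interaction energies and show that these depend on both the initial values and the lattice position.

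## 1 Introduction

Coupled map lattices are among the simplest models of spatio-temporal chaos. For sufficiently expanding and mixing piecewise expanding local maps, weak coupling preserves the uniqueness of the natural invariant measure [1]. Some hypothesis of this kind is needed, since Blank [2] constructed examples in which arbitrarily weak coupling destroys uniqueness. Much less is known for smooth local maps with critical points.

Beck's chaotic strings [3] are of this last type. They consist of Tchebyscheff maps and were proposed as models of vacuum fluctuations. Zeros of their interaction energy, some at very small coupling, are identified with standard model couplings. One therefore wants to know how many different strings there are, and whether their expectation values are well defined.

Schäfer and Beck [4] studied both questions. By sign changes they reduced the eight strings of order $N$ to four for even $N$ and to two for odd $N$. Their argument does not exclude further equivalences, and for odd $N$ it tacitly uses an even number of sites. Their results on ergodicity are numerical.

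The closest analytic work on ergodicity is by Dettmann [5]. He found stable synchronised orbits of long period $p$, at couplings of order $N^{-2p}$, for the strings $2A^-,2B,2B^-$ and $3B$. The strings $2A$ and $3A$ have no stable synchronised periodic orbits, and coexistence of attractors at weak coupling was not established. Dettmann and Lippolis [6] saw non-ergodic behaviour numerically on two sites. More recently, Yan and Beck [7] noted that ergodicity at very weak coupling is usually assumed, and described ergodicity over a range of couplings as an open mathematical question.

Here we complete the classification begun in [4], and we show that no chaotic string is ergodic throughout an interval $0<a<a_0$. For the second result each site follows an itinerary of the kind used in [5], but neighbouring sites pass the critical point at widely separated times. This makes the rescaled return map converge to an *uncoupled* lattice of quadratic maps, uniformly in the lattice size. The appearance of the quadratic family near a preperiodic critical point is classical for a single map [8]. The persistence of product states under weak coupling is also a standard idea [9].

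Section 2 fixes the notation and section 3 gives the classification. Section 4 deals with symmetry breaking, and section 5 with its effect on the interaction energy. The proofs are in the appendices.

## 2 Definitions

Throughout, $N\ge2$, $J\ge3$ and $0<a<1$. The phase space is $S=[-1,1]^J$, with lattice indices taken modulo $J$. Let $T=T_N$ be the Tchebyscheff polynomial, $T(\cos\theta)=\cos N\theta$. A chaotic string evolves by $\Phi_{t+1}=f_{[N,s,b]}(\Phi_t)$, where

$$
f^i_{[N,s,b]}(\Phi)=(1-a)T(\Phi^i)+s\frac a2\left(g(\Phi^{i-1})+g(\Phi^{i+1})\right). \tag{1}
$$

Here $s=\pm1$. Forward coupling ($b=1$) means $g=T$, and backward coupling ($b=0$) means $g(x)=x$. Replacing $T$ by $-T$ defines $f_{[-N,s,b]}$. In the names $2A$, $2B^-$ and so on, the number is $N$, the letters $A,B$ stand for $b=1,0$, and the superscript indicates $s=-1$.

The interaction energy of a trajectory is the time average

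$$
W^{i,i+1}=-\frac s2\lim_{n\to\infty}\frac1n\sum_{t=0}^{n-1}\Phi^i_t\Phi^{i+1}_t . \tag{2}
$$

In line with [4], we call a string *ergodic* if the time average of each continuous observable has the same value for Lebesgue almost all initial conditions.

We write $P\Phi=-\Phi$ and $\eta=(-1)^N$. For even $J$, the map $O$ changes the sign at every odd site.

## 3 Equivalence classes of the string dynamics

Call two strings $f,f'$ *equivalent* if there are homeomorphisms $H_0,H_1,\dots$ of $S$ with

$$
H_{t+1}\circ f=f'\circ H_t\qquad(t\ge0). \tag{3}
$$

This includes topological conjugacy and all the transformations of [4]. The $H_t$ need not be linear, smooth or local.

The relations found in [4] follow directly from (1) and can be written as

$$
\begin{aligned}
N\text{ even}:&\quad f_{[-N,s,b]}=Pf_{[N,s,b]}P,\\
N\text{ odd}:&\quad f_{[-N,s,1]}=Pf_{[N,s,1]},\qquad f_{[-N,s,0]}=Pf_{[N,-s,0]},\\
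N\text{ odd},\ J\text{ even}:&\quad f_{[N,-s,b]}=Of_{[N,s,b]}O .
\end{aligned} \tag{4}
$$

For odd $N$ the map $P$ commutes with every string, so the second line gives (3) with $H_t=P^t$.

**Theorem 1.** *For fixed $N$, $J$ and $a$, the equivalence classes of the eight strings are exactly the following.*

| Case | Classes | Number |
|---|---|---|
| $N$ even | $\{[N,s,b],[-N,s,b]\}$ for each $(s,b)$ | 4 |
| $N$ odd, $J$ even | the four strings with $b=1$; the four with $b=0$ | 2 |
| $N$ odd, $J$ odd | $\{[N,s,1],[-N,s,1]\}$ and $\{[N,s,0],[-N,-s,0]\}$ for each $s$ | 4 |

*Strings from different classes remain inequivalent if they are given different couplings $a,a'\in(0,1)$.*

The proof is in Appendix A. Thus the list of [4] cannot be shortened on even lattices. On odd lattices the reduction to two strings for odd $N$ fails, and no other transformation can take the place of $O$.

## 4 Symmetry breaking for weakly coupled strings

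Let $\Gamma$ be the group generated by the rotations and reflections of the ring, together with $P$ if $N$ is odd. These are all the affine bijections of $S$ that commute with $f$. Indeed, such a bijection is a signed permutation, and the permutation must preserve the neighbour relation. By (1), a pure sign change commutes with $f$ only if it is trivial ($N$ even) or the same at all sites ($N$ odd).

Call an integer $m\ge2$ *admissible* if $m$ divides $J$, where for odd $N$ and even $J$ we require that $2m$ divides $J$. One can always take $m=J$ for odd $J$ and $m=J/2$ for even $J$. The value $m=2$ is admissible whenever $4\mid J$, which includes the size $J=500$ used in [4].

For a large integer $d$ put

$$
p=md,\qquad a_d=\frac{\pi^2}{2\kappa}N^{-2p},\qquad
\kappa=\begin{cases}
N^2/(N^2-1), & N\text{ odd},\\
2, & N\text{ even},\ s=+1,\\
2/(N^2-1), & N\text{ even},\ s=-1 .
\end{cases} \tag{5}
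$$

All asymptotic statements refer to $d\to\infty$. Constants may depend on $N$, $m$ and the integer $q$ below, but not on $J$, $d$, $a$ or the orbit. We write $x\asymp y$ if $x/y$ lies between two positive constants.

**Theorem 2.** *Take any of the eight strings of order $N$, an admissible $m$ and an integer $q\ge2$. For all $d\ge d_0(N,m,q)$ there is an interval $I_d$ of couplings with the following properties.*

*(i) Its length is at least $\mathrm{const}\cdot a_d^2$, and $a=(1+o(1))a_d$ on $I_d$. For given $m$, it depends on $J$ at most through the parity of $J$.*

*(ii) For every $a\in I_d$ the string has at least $q^{J-1}$ different attracting periodic orbits. Each attracts a non-empty open subset of $S$.*

*(iii) For $q=2$ these orbits are labelled by $2^J$ patterns. For all but at most $16J^2\,2^{J/2}$ patterns, no element of $\Gamma$ other than the identity maps the orbit to itself. In particular, such orbits exist for all $J\ge30$.*

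The proof is in Appendix B. Different periodic orbits are distinguished by the time average of some continuous observable, so we obtain the following.

**Corollary.** *For every string, every $N\geq2$, every $J\geq 3$ and every $a_0\in(0,1)$, the interval $(0,a_0)$ contains intervals of non-ergodic couplings. The number of coexisting attractors is unbounded on $(0,a_0)$.*

## 5 Interaction energy as a function of initial values and lattice position

Coexisting attractors could in principle all have the same interaction energy. The next theorem, proved in Appendix C, shows that they do not.

**Theorem 3.** *Let $q=2$, let $d$ be sufficiently large, and let $a\in I_d$.*

*(i) Each orbit constructed in Theorem 2 determines signs $\omega_1,\dots,\omega_J$. Their product is fixed, and all $2^{J-1}$ sequences with this product occur. On the basin of the orbit,*

$$
W^{i,i+1}=W_0+D\,\bigl(\Omega_i+o(1)\bigr),\qquad
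\Omega_i=\begin{cases}\omega_i+\eta\,\omega_{i+1}, & m\ge3,\\ \omega_i-\omega_{i+2}, & m=2.\end{cases} \tag{6}
$$

*Here $W_0$ and $D$ depend neither on $i$ nor on the orbit, and $|D|\asymp a^{1+1/m}$.*

*(ii) Suppose that $N$ is odd, $4\mid J$ and $m=2$. Then for every $u\in[-\frac12,\frac12]$ there is, at the same coupling $a$, an attracting periodic orbit with*

$$
W^{i,i+1}=(-1)^i u+O\bigl(|\log a|^{-1/2}\bigr). \tag{7}
$$

**Dependence on initial values.** Any two of the $\omega_i$ can be prescribed freely. Hence each $W^{i,i+1}$ takes at least three different values on open sets of initial conditions. The sequence $\Omega$, together with $\omega_1$ and $\omega_2$, determines $\omega$. So at least $2^{J-3}$ different energy profiles occur.

**Dependence on lattice position.** If $m\ge3$ and $N$ is even, then $\Omega_1-\Omega_2=\omega_1-\omega_3$ can be made nonzero. In all other cases $\sum_i\Omega_i=0$, and we can arrange $\Omega_1\neq0$. So some profiles are not constant along the lattice.

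Consequently the inhomogeneity measures $\sigma_{\rm init}(W;a)$ and $\sigma_{\rm lattice}(W;a)$ of [4] are strictly positive on $I_d$ whenever they are defined. These are the mean standard deviations of (2) over initial values and over sites, for an ensemble with positive density. By (ii), the coexisting local energies of the strings $3A$ and $3B$ with $4\mid J$ asymptotically fill the whole range allowed by (2).

The intervals and trapping regions constructed here are very small, so there is no conflict with simulations that look ergodic at weak coupling. We do not decide ergodicity at the particular zeros of $W$ examined in [4], or for typical small $a$. What the theorems show is that weak coupling alone does not guarantee a well-defined interaction energy.

## Appendix A: Derivation of Theorem 1

By (4), the strings within each listed class are equivalent, and it remains to separate strings built from $+T_N$. Homeomorphisms of $S$ preserve the boundary $\partial S$, and (3) gives $f'^{\,n}=H_nf^nH_0^{-1}$. The following are therefore invariants of equivalence:

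- **(A)** whether some interior point is mapped to $\partial S$;
- **(B)** whether some boundary point is the only preimage of its image;
- **(C)** the number of boundary points with exactly $\lceil N/2\rceil^J$ preimages;
- **(D)** whether $f^n(S)$ meets $\partial S$ for every $n$.

Since (1) is a convex combination with positive weights, we have for $\sigma=\pm1$

$$
f^i(\Phi)=\sigma\iff T(\Phi^i)=\sigma\ \text{ and }\ g(\Phi^{i-1})=g(\Phi^{i+1})=s\sigma . \tag{8}
$$

The values of the invariants found below do not depend on $a$. This gives the last assertion of the theorem.

**Forward versus backward coupling.** Let $N\ge3$. Then $T$ takes both values $\pm1$ inside $(-1,1)$. By (8), (A) holds for $b=1$ and fails for $b=0$.

Let $N=2$. For $b=0$, the only preimage of $(1,\dots,1)$ is $(s,\dots,s)$, so (B) holds. For $b=1$ it fails, because $f(-\Phi)=f(\Phi)$.

**The sign $s$ for forward coupling.** Write $f(\Phi)=My$, where $y^i=T(\Phi^i)$ and $M$ is the coupling matrix. Suppose that $My=x\in\partial S$ with $y\in S$. Then (8) fixes three consecutive entries of $y$, and the three-term recursion $My=x$ fixes the others. So $x$ has exactly $\prod_i\nu(y^i)$ preimages, where $\nu(y)$ counts the solutions of $T(\Phi)=y$ in $[-1,1]$. For $|y|<1$ we have $\nu(y)=N$.

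For even $N$, $\nu(-1)=N/2$ and $\nu(1)=N/2+1$. Only $y=(-1,\dots,-1)$ can contribute to (C). For $s=+1$, $My=y$ is a boundary point. For $s=-1$, $My=(1-2a)y$ is not. So (C) equals $1$ and $0$ respectively.

For odd $N$, $\nu(\pm1)=(N+1)/2<N$, so (C) counts the vertices $y\in\{\pm1\}^J$ with $My\in\partial S$. Call the bond $(i,i+1)$ satisfied if $y^iy^{i+1}=s$. By (8), $My\in\partial S$ exactly when two adjacent bonds are satisfied.

Let $n_k$ be the number of sets of $k$ pairwise non-adjacent bonds. Such a set is the set of satisfied bonds of two vertices if $s^k(-s)^{J-k}=1$, and of none otherwise. Hence (C) equals

$$
2^J-\sum_kn_k-(-s)^J\sum_k(-1)^kn_k .
$$

The transfer matrix for non-adjacent bonds gives

$$
\sum_k(-1)^kn_k=\operatorname{tr}\begin{pmatrix}1&-1\\1&0\end{pmatrix}^{J}=2\cos\frac{\pi J}3\ne0 .
$$

For odd $J$, (C) therefore separates $s=+1$ from $s=-1$.

**The sign $s$ for backward coupling.** For $s=+1$ the vertex $(1,\dots,1)$ is fixed, so (D) holds. Let $s=-1$ and suppose that $\Phi^i_n=\sigma=\pm1$. Regard the lattice as $J$-periodic on $\mathbb Z$, and put $L_l=\{i-l,i-l+2,\dots,i+l\}$. Induction with (8) gives, for $j\in L_l$,

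$$
\Phi^j_{n-l}=(-1)^l\sigma\quad(l\le n),\qquad T(\Phi^j_{n-l-1})=(-1)^l\sigma\quad(l<n). \tag{9}
$$

Let $N$ and $J$ be odd and $n\ge J$. The set $L_{J-1}$ contains every residue modulo $J$, so $\Phi_{n-J+1}=\pm(1,\dots,1)$. Its image $\pm(1-2a)(1,\dots,1)$ is an interior point. This contradicts (9) for $l=J-2$, so (D) fails.

Let $N$ be even, $1\le l<n$ and $j\in L_{l-1}$. Then $j\in L_{l+1}$ as well, so $\Phi^j_{n-l-1}=\pm1$, where $T$ equals $1$. With $x_*=(1-a)/(1+a)$, equation (1) becomes

$$
\Phi^j_{n-l}-x_*=-\frac a2\left[(\Phi^{j-1}_{n-l-1}-x_*)+(\Phi^{j+1}_{n-l-1}-x_*)\right].
$$

Since $j\pm1\in L_l$, this can be iterated. Both $\Phi^i_{n-1}$ and $\Phi^{i+1}_{n-2}$ therefore lie within $2a^{n-2}$ of $x_*$. By (9), the values of $T$ at these two points differ by $2$. This is impossible for large $n$, so (D) fails again. ∎

## Appendix B: Derivation of Theorem 2

We work with strings built from $+T_N$ and return to $-T_N$ at the end. Put $\rho=-1$ if $N$ and $J$ are both odd, and $\rho=1$ otherwise. Admissibility of $m$ gives

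$$
\rho^J\eta^{J/m}=1 . \tag{10}
$$

All vector norms are maximum norms.

### B.1 A travelling wave with one defect per period

The largest critical point of $T$ is $c=\cos(\pi/N)$, with $T(c)=-1$ and $T''(c)>0$. On $[c,\infty)$ the polynomial $T$ is increasing and convex. Let $U$ be the inverse of this branch. Its derivative is decreasing, and

$$
U'(c)=\frac{\sin(\pi/N^2)}{N\sin(\pi/N)}<\frac12 .
$$

Fix $\delta>0$ such that $0<U'\le\frac12$ on $[c-2\delta,\infty)$. For $1\le k\le p$ put

$$
\theta_k=\pi N^{k-p-1},\qquad z_k=\cos\theta_k .
$$

Then $z_p=c$ and $z_k=U(z_{k+1})$.

Consider $p$-periodic sequences $y$ with $y_p=c$ and $|y_k-z_k|\le\delta$ for $1\le k<p$. Define signs by

$$
e_1=-\eta,\qquad e_2=\dots=e_p=1,\qquad e_{t+p}=\eta e_t ,
$$

and set

$$
X_t=e_ty_t,\qquad G_t=T(X_t)-\frac{s\rho}2\bigl(g(X_{t-d})+g(X_{t+d})\bigr).
$$

The wave $\Phi^i_t=\rho^iX_{t+id}$ is $J$-periodic in $i$ by (10). It would solve (1) if $X_{t+1}=T(X_t)-aG_t$ for all $t$. A shift of $t$ by $p$ multiplies both sides of this equation by $\eta$. We impose it for $t\not\equiv0\pmod p$ by solving

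$$
y_k=U(y_{k+1}+aG_k),\qquad 1\le k<p . \tag{11}
$$

Let $L$ bound both the size and the Lipschitz constant of each $G_k$ as a function of $y$. It can be chosen independently of $d$. For $aL\le\min(\delta,\frac12)$, the right-hand side of (11) maps our set of sequences to itself and has Lipschitz constant at most $\frac34$. Hence there is a unique solution $y(a)$, with $y(0)=z$ and

$$
\|y(a)-y(a')\|=O(|a-a'|). \tag{12}
$$

At $t=0$ we have $T(X_0)=e_1$, and a defect $\Delta$ remains:

$$
T(X_0)-aG_0=e_1(y_1+\Delta),\qquad \Delta=1-y_1-ae_1G_0 . \tag{13}
$$

By (12), $\Delta$ is Lipschitz in $a$, uniformly in $d$.

From now on $a_d/2\le a\le2a_d$. Applying the mean value theorem repeatedly to (11) gives

$$
y_1-z_1=a\sum_{k=1}^{p-1}G_k\prod_{l=1}^kU'(\zeta_l),\qquad \zeta_l=z_{l+1}+O(a).
$$

The $k$-th term of the sum is at most $L2^{-k}$ in modulus. For fixed $k$ and $d\to\infty$ we have $X_{k+d}\to1$ and $X_{k-d}\to\eta$. For $k\geq1$ we also have $T(X_k)\to1$ and $U'(\zeta_k)\to N^{-2}$. Hence:

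- for odd $N$, $e_1G_0\to1$ and $G_k\to1$ for $k\geq1$;
- for even $N$, $e_1G_0\to1+s$ and $G_k\to1-s$ for $k\geq1$.

By dominated convergence, $(y_1-z_1)/a+e_1G_0$ tends to

$$
1+\frac1{N^2-1}\quad(N\text{ odd}),\qquad 1+s+\frac{1-s}{N^2-1}\quad(N\text{ even}).
$$

This is the constant $\kappa$ of (5). Since $1-z_1=(1+o(1))\kappa a_d$, we obtain

$$
\Delta(a)=\kappa(a_d-a)+o(a_d). \tag{14}
$$

### B.2 Rescaling

Put

$$
\lambda_k=(1-a)T'(y_k),\qquad \Lambda=\prod_{k=1}^{p-1}\lambda_k,\qquad \beta=\tfrac12(1-a)T''(c).
$$

Define weights by $w_1=1/(\beta\Lambda^2)$ and $w_{k+1}=\lambda_kw_k$ for $1\le k<p$, and extend them $p$-periodically. Then $\beta w_p^2=w_1$.

By (12),

$$
\lambda_k=N\frac{\sin\theta_{k+1}}{\sin\theta_k}\bigl(1+O(a)\bigr).
$$

The product telescopes. As $pa\to0$ and $0<\theta_k\le\pi/2$, we find

$$
w_k\asymp N^{2k-4p}\quad(1\le k\le p),\qquad\text{in particular}\quad w_1\asymp a^2,\quad w_p\asymp a . \tag{15}
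$$

Introduce a parameter $\mu$ and coordinates $\xi$ by

$$
\mu=\frac{\Delta}{w_1},\qquad \Phi^i_t=\rho^ie_\tau\,(y_\tau+w_\tau\xi^i_t),\qquad \tau=t+id . \tag{16}
$$

Let $k\in\{0,\dots,p-1\}$ be the residue of $\tau$ modulo $p$. We call site $i$ *critical* at time $t$ if $k=0$.

Insert (16) into (1), regarded as a polynomial map of $\mathbb R^J$, and subtract the equation for the wave. We have $T(e_kx)=e_{k+1}T(x)$ for $1\le k<p$, while $T(e_0x)=-e_1T(x)$. Taylor expansion therefore gives, for bounded $\xi$,

$$
\xi^i_{t+1}=\begin{cases}\mu-(\xi^i_t)^2+O(a)+r_++r_-, & k=0,\\ \xi^i_t+O(a)+r_++r_-, & k\ne0,\end{cases} \tag{17}
$$

where

$$
r_\pm=\frac{s\rho\,a\,e_{k+1}}{2w_{k+1}}\Bigl[g\bigl(X_{k\pm d}+e_{k\pm d}w_{k\pm d}\,\xi^{i\pm1}_t\bigr)-g(X_{k\pm d})\Bigr]. \tag{18}
$$

The terms $O(a)$ are the Taylor remainders, of size $w_p^3/w_1$ and $w_k^2/w_{k+1}$ respectively.

The time delay between neighbours makes (18) small. Let $k'\in\{1,\dots,p\}$ represent $k\pm d$. Then $k'-k\le p$ and $k'-k\equiv\pm d\pmod p$, so $k'-k\le p-d$. By (15),

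$$
r_\pm=O\bigl(aN^{2(p-d)}\bigr)=O(h),\qquad h:=N^{-2d}. \tag{19}
$$

These bounds also hold for the first derivatives with respect to $\xi$. Each component involves only three variables, so the resulting bounds on Jacobian matrices are uniform in $J$.

Let $F$ be the map $\xi_0\mapsto\xi_p$. Since (17) is $p$-periodic in time, $\xi_{np}=F^n(\xi_0)$. During $p$ steps each site is critical exactly once, and all but $m$ of the steps are $O(h)$-close to the identity in $C^1$. With $Q_\mu(x)=\mu-x^2$ we conclude that

$$
F(\xi)=\bigl(Q_\mu(\xi^1),\dots,Q_\mu(\xi^J)\bigr)+O(ph)\quad\text{in }C^1, \tag{20}
$$

for $\|\xi\|\le3$ and $|\mu|\le3$. Note that $ph\to0$.

### B.3 The coupling intervals and the attractors

It is classical that for each $q\ge2$ there is $\mu_0\in[1,2]$ such that $0$ has exact period $q$ under $Q_{\mu_0}$. For $q=2$ we have $\mu_0=1$.

By (14) and (15), $\mu(a_d/2)\to+\infty$ and $\mu(2a_d)\to-\infty$. Hence $\mu(\hat a)=\mu_0$ for some $\hat a$, and (14) forces $\hat a=(1+o(1))a_d$. For a small constant $\delta_1$ put

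$$
I_d=\{a:\ |a-\hat a|<\delta_1a_d^2\}.
$$

On this interval $\Delta$ varies by $O(\delta_1a_d^2)$. By (12), $w_1$ varies by a factor $1+O(p\delta_1a_d^2)$. So $|\mu-\mu_0|=O(\delta_1)$ on $I_d$. The construction involves $J$ only through $\rho$, which proves (i).

Let $\alpha_j$, $j\in\mathbb Z_q$, be the superstable cycle, in dynamical order. Choose small disjoint closed intervals centred at the $\alpha_j$ on which $|(Q_{\mu_0}^q)'|\le\frac14$. Each pattern $\varphi\in\mathbb Z_q^J$ defines a product of these intervals.

For small $\delta_1$ and large $d$, (20) shows that $F^q$ maps each such box into its interior and contracts it by a factor at most $\frac12$. Its fixed point $\xi(\varphi)$ lies within $O(ph)$ of the corresponding pattern of points on the $q$-cycle of $Q_\mu$. By uniqueness of the fixed points,

$$
F\xi(\varphi)=\xi(\varphi+1),
$$

where $1$ is added at every site. By (16), each $\xi(\varphi)$ gives an attracting periodic orbit of $f$.

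At $t=0$ only the indices $k\in\{d,2d,\dots,p\}$ occur. For such $k$, and any other index $k'\in\{1,\dots,p\}$,

$$
\min\bigl(1-z_k,\ |z_k-z_{k'}|\bigr)\ge\mathrm{const}\cdot N^{2d}a . \tag{21}
$$

On the other hand, $|y_l+w_l\xi|=z_l+O(a)$ for $1\le l\le p$ and bounded $\xi$. This has two consequences.

First, the boxes at time $0$ lie in the interior of $S$. As $S$ is invariant, the orbits lie in $S$ and attract open subsets of it.

Second, let $\Phi$ and $\tilde\Phi$ be two of these trajectories. Suppose that $\tilde\Phi^j_0=\Phi^i_t$, where for odd $N$ we require equality only up to sign. Then

$$
jd\equiv t+id\pmod p\qquad\text{and}\qquad \tilde\xi^j_0=\xi^i_t . \tag{22}
$$

The congruence follows from (21). The equality then follows from (16), because for even $N$ the signs $e_\tau$ are $p$-periodic, and for odd $N$ all $y_l+w_l\xi$ are positive.

If two patterns give the same orbit, (22) with $j=i$ shows that the time lag is some multiple $np$ of $p$, and that $\tilde\varphi=\varphi+n$. Each orbit thus comes from at most $q$ patterns. This proves (ii).

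### B.4 Broken symmetry

Let $q=2$, so that $2p$ is a period of every orbit. Suppose that $\gamma\in\Gamma$, with lattice permutation $\psi$, preserves the orbit of $\varphi$. Then $\gamma\Phi_0=\Phi_t$ for some $0\le t<2p$. By (22), $t$ is a multiple of $d$ and

$$
\varphi_{\psi(i)}=\varphi_i+n_i(t)\pmod 2\qquad\text{for all }i. \tag{23}
$$

Here $n_i(t)$ counts the critical times of site $i$ in $[0,t)$, and does not depend on $\varphi$.

If $\gamma=P$, then (22) gives $t=0$ or $t=p$. The first would force $\Phi_0=0$ and the second $\varphi=\varphi+1$. Both are impossible.

If $\psi$ is not the identity, it has at most $J/2+1$ cycles, so (23) has at most $2^{J/2+1}$ solutions. There are at most $4J$ choices of $\gamma$ and $2m\le2J$ choices of $t$. This gives the bound $16J^22^{J/2}$, which is less than $2^J$ for $J\ge30$, and proves (iii).

Finally, by (4) the trajectories of a string built from $-T_N$ arise from those of a string built from $+T_N$. One multiplies by $-1$ for even $N$ and by $(-1)^t$ for odd $N$. The first operation is a conjugacy commuting with $\Gamma$. The second affects neither (22) nor the period $2p$. So the theorem holds for all eight strings. ∎

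## Appendix C: Derivation of Eq. (6) and Eq. (7)

Global sign changes leave $\Phi^i_t\Phi^{i+1}_t$ unchanged, so it again suffices to treat $+T_N$. Time averages on a basin equal those on its periodic orbit.

### C.1 The leading effect of the coupling

For $q=2$, every $\xi^i_t$ on our orbits lies within $O(ph)$ of the 2-cycle of $Q_\mu$, whose points are near $0$ and $1$. If site $i$ is critical at time $t_0$, then site $i-1$ is critical at time $t_0+d$. Put $\omega_i=+1$ if $\xi^i_{t_0}$ and $\xi^{i-1}_{t_0+d}$ are near the same point of the cycle, and $\omega_i=-1$ otherwise.

This definition does not depend on the choice of $t_0$. Moreover $\omega_i=\pm(-1)^{\varphi_i-\varphi_{i-1}}$, with a sign independent of $\varphi$. So exactly the sequences $\omega$ with one fixed product occur.

We now sum (17) over $t=t_0+k$, $0\le k<p$. The following contributions are $O(h)$ in total:

- the terms $O(a)$, since $pa=O(h)$;
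- $r_\pm$ for $k=0$ and $k=d$, by (19);
- $r_-$ for $k>d$, and also $r_+$ for $k>d$ if $m=2$, each being $O(a)$ by (15);
- all $r_+$ if $m\ge3$, each being $O(aN^{2d})=O(h^2)$.

For $1\le k<d$, equation (18) gives

$$
r_-=\eta\,\frac{s\rho a}2\,\frac{w_{k+p-d}}{w_{k+1}}\Bigl[g'(y_{k+p-d})\,\xi^{i-1}_{t_0+k}+O(a)\Bigr].
$$

If $m=2$, the same formula holds for $r_+$, without the factor $\eta$ and with $\xi^{i+1}$ in place of $\xi^{i-1}$. The neighbours concerned are not critical during these steps. Their values therefore differ by $O(ph)$ from those at time $t_0+d$.

Define

$$
\varepsilon=\frac{s\rho a}2\sum_{k=1}^{d-1}g'(y_{k+p-d})\frac{w_{k+p-d}}{w_{k+1}} .
$$

Every factor $g'$ in this sum lies between two positive constants. There is thus no cancellation, and (15) gives

$$
|\varepsilon|\asymp dh,\qquad\text{so that}\quad h=o(|\varepsilon|). \tag{24}
$$

Let $\chi=1$ if $m=2$ and $\chi=0$ otherwise. Write

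$$
v=\xi^i_{t_0},\qquad u=\eta\,\xi^{i-1}_{t_0+d}+\chi\,\xi^{i+1}_{t_0+d},
$$

and let $v',u'$ be the same quantities $p$ steps later. Since $\varepsilon ph=O(h)$, we have shown that

$$
v'=\mu-v^2+\varepsilon u+O(h),\qquad v=\mu-v'^2+\varepsilon u'+O(h).
$$

Subtract these equations and divide by $v'-v$, which is bounded away from zero. This gives

$$
v+v'=1+\varepsilon\,\frac{u-u'}{v-v'}+O(h).
$$

Up to $O(ph)$, the left neighbour contributes $\eta\omega_i$ to the quotient. For $m=2$ the right neighbour contributes $-\omega_{i+1}$, because $\omega_{i+1}$ compares $\xi^{i+1}_{t_0+d}$ with $v'$. Hence $\bar v_i:=v+v'$ satisfies

$$
\bar v_i=1+\varepsilon\,(\eta\omega_i-\chi\omega_{i+1})+O(h). \tag{25}
$$

### C.2 The interaction energy

Insert (16) into $\sum_{t=0}^{2p-1}\Phi^i_t\Phi^{i+1}_t$. The part without $\xi$ is

$$
C_0=2\rho\sum_{k=1}^pX_kX_{k+d},
$$

which depends neither on $i$ nor on the orbit. The part bilinear in $\xi$ is $O(a^2)=O(ah)$ by (15).

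For the linear part, consider a site at index $k\in\{1,\dots,p\}$. By (17), its value of $\xi$ differs by $O((p-k)h)$ from the value it has on reaching index $p$. By (15), $\sum_k(p-k)w_k=O(a)$. Therefore

$$
\sum_{t=0}^{2p-1}\Phi^i_t\Phi^{i+1}_t=C_0+\rho\,(A_+\bar v_i+A_-\bar v_{i+1})+O(ah),\qquad
A_\pm=\sum_{k=1}^pe_kX_{k\pm d}\,w_k . \tag{26}
$$

Put $A=\sum_{k=1}^pw_k\asymp a$. The weights $w_{p-j}/A$ decay geometrically in $j$. For fixed $j$ and large $d$ we have $e_{p-j}=1$, while $X_{p-j+d}\to\eta$ and $X_{p-j-d}\to1$. Hence

$$
A_+=(\eta+o(1))A,\qquad A_-=(1+o(1))A .
$$

By (24) and (25), the sum (26) now equals

$$
C_0+\rho(A_++A_-)+\rho A\varepsilon\,\bigl[\omega_i+(1-\chi)\eta\,\omega_{i+1}-\chi\,\omega_{i+2}+o(1)\bigr].
$$

Multiplying by $-s/(4p)$ gives (6), with $D=-s\rho A\varepsilon/(4p)$. Its modulus is of order $ah\asymp a^{1+1/m}$.

### C.3 Odd $N$ and $m=2$

Here $\rho=1$, $\eta=-1$ and $X_{t+d}=-X_{t-d}$. Since $g$ is odd, the two neighbour terms in $G_t$ cancel.

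Choose any integer $l$ with $\sqrt p\le l\le p-\sqrt p$. In (16), replace $\tau=t+id$ by $\tau=t+o_i$, where

$$
o_{2j}=jp,\qquad o_{2j+1}=jp+l .
$$

This respects the boundary conditions, because $4\mid J$ makes $o_{i+J}-o_i$ a multiple of $2p$. Since $o_{i+1}-o_{i-1}=p$, the neighbour terms of the reference wave still cancel. So (17) holds with the same $y$, $w$ and $\mu$, and with the neighbours' new indices in (18).

The estimate (19) becomes $r_\pm=O(N^{-2\sqrt p})$. As $pN^{-2\sqrt p}\to0$, the return map again converges to the product of quadratic maps. The contraction argument of B.3 gives attracting orbits with period $2p$ for every $a\in I_d$, once $d$ is large. They lie in $S$, because the indices at time $0$ are $p$ and $l$, and $(1-z_l)/a\to\infty$.

On these orbits $\sum_{k=1}^p|1-y_k-w_k\xi|=O(1)$. Up to an error $O(1/p)$, we may therefore replace $\Phi^i_t$ by the sign $e_{t+o_i}$ in (2). For odd $N$, the sequence $e_t$ is a square wave of period $2p$, and the average of $e_te_{t+l}$ is $1-2l/p$. The lag $o_{i+1}-o_i$ equals $l$ for even $i$ and $p-l$ for odd $i$. Hence

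$$
W^{i,i+1}=-\frac s2(-1)^i\Bigl(1-\frac{2l}p\Bigr)+O(1/p).
$$

As $l$ varies, $-\frac s2(1-2l/p)$ comes within $O(p^{-1/2})$ of every point of $[-\frac12,\frac12]$. Since $p\asymp|\log a|$, this is (7). ∎
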